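\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\inter}{int}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\cA{{\mathcal A}}
\newcommand\cH{{\mathcal H}}
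\newcommand\gen{\textup{gen}}
\newcommand{\pair}[1]{\langle #1\rangle}
\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}

\title{The Monge-Amp\`ere measure of an amoeba}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we determine the support of the Monge-Amp\`ere measure of the Ronkin function for Laurent polynomials in any number of variables. If the polynomial is irreducible and its Newton polytope has full dimension, then the support is the whole amoeba, which answers a question of Rullg\aa rd. More precisely, the measure is equivalent to the Lebesgue measure on the amoeba, up to at most one atom, whose mass is the volume of an explicit zonoid.

In the second part, we apply this to the decimations of a Laurent polynomial. Arzhakova, Lind, Schmidt and Verbitskiy have shown that the Legendre dual of the Ronkin function governs the concave hull of the logarithmic coefficients. We locate individual coefficients of the predicted size. In two variables they occur with bounded gaps, and the prediction holds up to a bounded factor. We also exhibit an irreducible integer polynomial in one variable for which the prediction fails for some nonzero coefficients.
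\end{abstract}

\maketitle
{\small\tableofcontents}

\section*{Introduction}

\subsection*{Outlook to the results}
The \emph{amoeba} $\cA_f$ of a Laurent polynomial $f\in\C[z_1^{\pm1},\dotsc,z_n^{\pm1}]$ is the image of its zero set $V_f\subset(\C^\times)^n$ under $\Log(z)=(\log|z_1|,\dotsc,\log|z_n|)$. The \emph{Ronkin function} $R_f(u)$ is the mean value of $\log|f|$ on the compact torus $\Log^{-1}(u)$. It is convex, and its Monge-Amp\`ere measure $\mu_f$ distributes the volume of the Newton polytope $\Delta_f$ over the amoeba.

The aim of this text is to find out where this mass lies. We obtain
\begin{itemize}
\item the equality $\supp\mu_f=\cA_f$ for irreducible $f$ with $\dim\Delta_f=n$ (Thm.\ \ref{thm: support}), and a formula for the support for every $f$ (Thm.\ \ref{thm: general support});
\item a classification of the points where $R_f$ is not differentiable (Thm.\ \ref{thm: corners});
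\item the Lebesgue decomposition of $\mu_f$ (Thm.\ \ref{thm: density});
\item as an application, estimates for individual coefficients of the decimations of $f$ (Thms.\ \ref{thm: coefficients} and \ref{thm: counterexample}).
\end{itemize}

\subsection*{History}
Amoebas were introduced by Gelfand, Kapranov and Zelevinsky (\cite{GKZ}). The function $R_f$ is a version of the Jessen function from the theory of almost periodic functions (\cite{Jessen-Tornehave}), and it was brought to bear on amoebas by Ronkin (\cite{Ronkin}).

The measure $\mu_f$ is due to Passare and Rullg\aa rd (\cite{Passare-Rullgard}). They showed that $n!\,\mu_f(E)$ is the expected number of common zeros in $\Log^{-1}(E)$ of $n$ randomly rotated copies of $f$. For $n=2$, they proved that $\mu_f$ is at least $\pi^{-2}$ times the Lebesgue measure on $\cA_f$. This inequality led to the characterization of Harnack curves by Mikhalkin and Rullg\aa rd (\cite{Mikhalkin-Rullgard}). Later on, the Legendre dual of $R_f$ appeared as the surface tension of dimer models in the work of Kenyon, Okounkov and Sheffield (\cite{KOS}), and in Gualdi's formula for heights of hypersurfaces (\cite{Gualdi}).

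For $n\geq3$ there is no such inequality, since amoebas typically have infinite volume. Even its qualitative consequence fails for reducible polynomials: the measure of $(1+x+y)(1+z)$ is concentrated in a plane. The question of whether $\supp\mu_f=\cA_f$ for every irreducible $f$ with $\dim\Delta_f=n$ goes back to Rullg\aa rd's thesis (\cite{Rullgard}). Lundqvist analysed the polynomial $1+x+y+z$ in terms of complete elliptic integrals (\cite{Lundqvist}). To the best of our knowledge, the general question has remained open in every dimension $n\geq3$.

\subsection*{The support}
The answer is affirmative. The following is Theorem \ref{thm: support}.

\begin{thmA}\label{thmA}
If $f$ is irreducible and $\dim\Delta_f=n$, then $\supp\mu_f=\cA_f$.
\end{thmA}

The proof avoids the second derivatives of $R_f$. Away from the support of its Monge-Amp\`ere measure, a convex function is ruled by segments on which it is affine. An argument of Jessen shows that every zero of $f$ above such a segment lies on a coset of a complex one-parameter subgroup inside $V_f$. A general point of $V_f$ lies on no such coset.

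\subsection*{Corners and zonoids}
Let $L_f$ be the linear span of $\Delta_f-\Delta_f$. Let $Y_u\subset(\R/2\pi\Z)^n$ be the set of arguments of the zeros of $f$ in $\Log^{-1}(u)$, and let $\Sigma_f$ be the set of all $u$ with $\dim Y_u=n-1$. The following is Theorem \ref{thm: corners}.

\begin{thmA}\label{thmB}
Let $f$ be irreducible. Then $R_f$ is differentiable precisely outside $\Sigma_f$, and $\Sigma_f$ is empty or a coset of $L_f^\perp$. If $u\in\Sigma_f$, then $\Delta_f$ has a centre of symmetry $c$, and the subdifferential $\partial R_f(u)$ is the zonoid with support function
\[
v\quad\longmapsto\quad \pair{c,v}\ +\ \frac1{2\,(2\pi)^{n-1}}\int_{Y_u}|\pair{\nu,v}|\,d\cH^{n-1}
\]
where $\nu$ is a unit normal of $Y_u$. It has the same dimension as $\Delta_f$.
\end{thmA}

With this at hand, we can remove all hypotheses from Theorem \ref{thmA}. For irreducible $g$, let $\cA_g^\ast=\inter\cA_g\cup\Sigma_g$. The following is Theorem \ref{thm: general support}.

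\begin{thmA}\label{thmC}
Let $f_1,\dotsc,f_m$ be the irreducible factors of $f$. Then $\supp\mu_f$ is the closure of the set of all $u$ for which the spaces $L_{f_i}$ with $u\in\cA_{f_i}^\ast$ span $\R^n$.
\end{thmA}

\subsection*{The density}
Let $\Omega_f$ be the open set of all points near which $R_f$ is real analytic with positive definite Hessian. The following is Theorem \ref{thm: density}.

\begin{thmA}\label{thmD}
Outside $\Sigma_f$, the measure $\mu_f$ is concentrated on $\Omega_f$, where it has the density $\det\Hess R_f$. If $f$ is irreducible and $\dim\Delta_f=n$, then $\Omega_f$ has full Lebesgue measure in $\cA_f$, and the singular part of $\mu_f$ is zero or a single atom.
\end{thmA}

\subsection*{Coefficients of decimations}
The $N$-th \emph{decimation} of $f$ is the product
\[
\prod_{\omega_1^N=\dotsb=\omega_n^N=1}f(\omega_1z_1,\dotsc,\omega_nz_n)\quad=\quad\sum_{w\in\Z^n}c_{N,w}\,z^{Nw}.
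\]
Arzhakova, Lind, Schmidt and Verbitskiy proved that the concave hulls of the functions $N^{1-n}w\mapsto N^{-n}\log|c_{N,w}|$ converge uniformly on $\Delta_f$ to the continuous function
\[
D_f(r)\quad=\quad\inf_{u\in\R^n}\big(R_f(u)-\pair{r,u}\big),
\]
see \cite[Thm.\ 1.2]{ALSV}. For the polynomials of dimer models, much more is known because the $|c_{N,w}|$ count weighted matchings (\cite{KOS}, \cite{Kenyon-Sun-Wilson}). In general there are cancellations, which the concave hull hides.

Let $\Lambda_f=\nabla R_f(\Omega_f)$. By Theorem \ref{thmD}, this is an open set of full measure in $\Delta_f\setminus\partial R_f(\Sigma_f)$. The following is Theorem \ref{thm: coefficients}.

\begin{thmA}\label{thmE}
Let $n\geq2$ and let $K\subset\Lambda_f$ be compact. Then there is a constant $C$ such that for all $N\geq1$ and $r\in K$, there is a $w\in\Z^n$ with
\[
|w-N^{n-1}r|\ \leq\ CN^{n-2}\qquad\text{and}\qquad\big|\log|c_{N,w}|-N^nD_f(N^{1-n}w)\big|\ \leq\ CN^{n-2}.
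\]
\end{thmA}

The problem of whether \emph{all} nonzero coefficients grow at the rate $D_f$, for every integer polynomial in any number $n\geq1$ of variables, is raised in \cite[section 2]{ALSV}. In this generality the answer is negative. The following is Theorem \ref{thm: counterexample}.

\begin{thmA}\label{thmF}
There is a monic $f\in\Z[z]$ of degree $16$, irreducible over $\Q$, such that $D_f(14)=2\log(1+\sqrt2)$ and $|c_{N,14}|=1$ for all $N$ prime to $15$.
\end{thmA}

\subsection*{Limitations}
Theorem \ref{thmE} makes no claim about the flat pieces $\partial R_f(\Sigma_f)$ of $D_f$. The cancellation behind Theorem \ref{thmF} costs a factor $e^{O(N)}$, which is invisible on the scale $e^{N^n}$ if $n\geq2$. We do not decide whether all nonzero coefficients grow at the predicted rate for integer polynomials in $n\geq2$ variables.

\subsection*{Content overview}
The first part is concerned with the measure $\mu_f$. We fix notation in section \ref{section: conventions}, study the segments on which $R_f$ is affine in section \ref{section: flat} and its corners in section \ref{section: corners}. Sections \ref{section: support} and \ref{section: density} treat the support and the density. The second part begins with an inequality of Mahler type in section \ref{section: Mahler}, and we prove Theorems \ref{thmE} and \ref{thmF} in section \ref{section: coefficients}.

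\part{Ronkin functions}

\section{Conventions}
\label{section: conventions}

Laurent polynomials $f=\sum a_\alpha z^\alpha$ are nonzero. Unless we say otherwise, \emph{irreducible} refers to the ring $\C[z_1^{\pm1},\dotsc,z_n^{\pm1}]$, whose units are the monomials. For a face $\Gamma$ of $\Delta_f$, we write $f^\Gamma=\sum_{\alpha\in\Gamma}a_\alpha z^\alpha$. Products, quotients and exponentials of vectors are taken coordinatewise.

Let $\Theta=(\R/2\pi\Z)^n$, with Haar probability measure $d\theta$ and Hausdorff measures $\cH^k$. Then
\[
R_f(u)\ =\ \int_\Theta\log|f(e^{u+i\theta})|\,d\theta\qquad\text{and}\qquad Y_u\ =\ \{\,\theta\in\Theta\mid f(e^{u+i\theta})=0\,\}.
\]
Under $\Theta\simeq(S^1)^n$, the set $Y_u$ is real algebraic of dimension at most $n-1$. The empty set has dimension $-\infty$.

Let $\varphi:\R^n\to\R$ be convex. Its subdifferential $\partial\varphi(u)$ is the compact convex set whose support function is the one-sided directional derivative $v\mapsto\varphi'(u;v)$. It is a point if and only if $\varphi$ is differentiable at $u$. The subdifferential is additive in $\varphi$ and has a closed graph (\cite{Rockafellar}). The \emph{Monge-Amp\`ere measure} of $\varphi$ is the Borel measure $E\mapsto\vol\partial\varphi(E)$. It has the density $\det\Hess\varphi$ on every open set on which $\varphi$ is of class $C^2$ (\cite{Rauch-Taylor}). For $\varphi=R_f$ we obtain $\mu_f$.

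We use the following facts from \cite{Ronkin} and \cite{Passare-Rullgard}.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} $R_f$ is finite and convex, $R_{fg}=R_f+R_g$, and $R_f$ is affine if $f$ is a monomial.
\item\label{R2} $\cA_f$ is closed. Outside $\cA_f$, the function $R_f$ is locally affine with gradient in $\Z^n$.
\item\label{R3} $\inter\Delta_f\subset\partial R_f(\R^n)\subset\Delta_f$. Thus $R_f$ is Lipschitz and $\mu_f(\R^n)=\vol\Delta_f$.
\end{enumerate}

\section{Flat directions}
\label{section: flat}

In this section, we relate the segments on which $R_f$ is affine to the geometry of $V_f$.

\begin{df}
Let $\varphi:\R^n\to\R$ be convex. A nonzero vector $v$ is a \emph{flat direction of $\varphi$ at $u$} if $t\mapsto\varphi(u+tv)$ is affine in a neighbourhood of $0$.
\end{df}

The following fact is well known.

\begin{lemma}\label{lemma: extreme}
If $\varphi$ has no flat direction at $u$, then $u$ lies in the support of the Monge-Amp\`ere measure of $\varphi$.
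\end{lemma}

\begin{proof}
The hypothesis says that $(u,\varphi(u))$ is an extreme point of the epigraph of $\varphi$. By Straszewicz's theorem, every extreme point of a closed convex set is a limit of exposed points (\cite[Thm.\ 18.6]{Rockafellar}). Since the support is closed, we can assume that $(u,\varphi(u))$ is exposed. The exposing hyperplane is not vertical because $\varphi$ is finite on $\R^n$. Thus there is a $p$ such that $u$ is the only minimum of $\varphi-\pair{p,-}$.

Let $B$ be a closed ball with centre $u$. For all $p'$ close to $p$, the minimum of $\varphi-\pair{p',-}$ on $B$ is attained in the interior of $B$, and hence $p'\in\partial\varphi(B)$. Therefore $\vol\partial\varphi(B)>0$.
\end{proof}

The next statement is a form of Jessen's theorem on intervals of linearity, cf.\ \cite{Jessen-Tornehave}. We include the proof since it is essential for us to allow $f$ to vanish identically on some orbits.

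\begin{prop}\label{prop: Jessen}
Let $v\neq0$ and $I=\{u+tv\mid |t|<\epsilon\}$. Then $R_f$ is affine on $I$ if and only if $ze^{sv}\in V_f$ for all $s\in\C$ and all $z\in V_f$ with $\Log z\in I$.
\end{prop}

\begin{proof}
Let $S=\{s=t+i\tau\mid|t|<\epsilon\}$ and $g_\theta(s)=f(e^{u+i\theta+sv})$. The second condition of the proposition means that every $g_\theta$ either vanishes identically or has no zero in $S$. Note that $g_\theta(0)\neq0$ for almost all $\theta$.

Since $d\theta$ is translation invariant, $\int\log|g_\theta(t+i\tau)|\,d\theta=R_f(u+tv)$. Let $\chi$ be a smooth function with compact support in $S$. The function $\log|g_\theta(s)|$ is integrable on $\Theta\times\supp\chi$, as it is bounded above and has a finite integral. The theorem of Fubini and the formula of Poincar\'e-Lelong yield
\[
\int_SR_f(u+tv)\,(\partial_t^2+\partial_\tau^2)\chi\ dt\,d\tau\quad=\quad2\pi\int_\Theta\ \sum_{g_\theta(s)=0}\chi(s)\ d\theta
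\]
where zeros are counted with multiplicity. The left hand side vanishes for all $\chi$ if and only if $R_f$ is affine on $I$. The right hand side vanishes for all $\chi$ if and only if $g_\theta$ has no zero in $S$ for almost all $\theta$.

The second condition of the proposition implies this last property. Conversely, a set of full measure is dense in $\Theta$. So this property makes every $g_\theta$ a locally uniform limit of holomorphic functions without zeros in $S$. By Hurwitz's theorem, $g_\theta$ vanishes identically or has no zero in $S$.
\end{proof}

\begin{df}
Let $f$ be irreducible. We define $Z_f$ as the set of all $z\in V_f$ such that $f^\Gamma(z)=0$ for some proper face $\Gamma$ of $\Delta_f$. The \emph{generic part} of the amoeba is $\cA_f^\gen=\Log(V_f\setminus Z_f)$.
\end{df}

The polynomial $f$ does not divide $f^\Gamma$ since $\dim\Gamma<\dim\Delta_f$. Thus $Z_f$ is a proper Zariski closed subset of the irreducible variety $V_f$. The following way to detect cosets by vanishing subsums is familiar from Diophantine geometry, cf.\ \cite{Bombieri-Zannier}.

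\begin{lemma}\label{lemma: no coset}
Let $f$ be irreducible, $z\in V_f\setminus Z_f$ and $v\in\R^n\setminus L_f^\perp$. Then $s\mapsto f(ze^{sv})$ does not vanish identically. Consequently, every flat direction of $R_f$ at a point of $\cA_f^\gen$ lies in $L_f^\perp$.
\end{lemma}

\begin{proof}
Let $b$ be the maximum of $\pair{-,v}$ on $\Delta_f$. It is attained on a proper face $\Gamma$. For real $s\to\infty$, we have $e^{-bs}f(ze^{sv})\to f^\Gamma(z)\neq0$. The second claim follows from Proposition \ref{prop: Jessen}.
\end{proof}

\section{Corners}
\label{section: corners}

\subsection{Partial derivatives}
After multiplying by a monomial, let $f$ be a polynomial. Write $u=(u',u_n)$ and $\theta=(\theta',\theta_n)$. For almost all $\theta'$, the polynomial $f(e^{u'+i\theta'},z_n)$ in $z_n$ is nonzero. Let $k^+(u,\theta')$ and $k^-(u,\theta')$ be the numbers of its zeros, with multiplicity, in the closed and in the open disc of radius $e^{u_n}$. They are bounded by the degree of $f$. By Jensen's formula and dominated convergence, the right and left partial derivatives of $R_f$ are
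\begin{equation}\label{eq: Jensen}
\partial_n^\pm R_f(u)\quad=\quad\int k^\pm(u,\theta')\,d\theta'.
\end{equation}

\subsection{The subdifferential}
An irreducible polynomial with $0\in\Sigma_f$ is called \emph{toral}. That toral polynomials are self-reciprocal is known, cf.\ \cite{AMS}. Point masses of $\mu_f$ are known to occur for curves, cf.\ \cite{Krichever}.

\begin{lemma}\label{lemma: dense}
Let $f$ be irreducible and $M\subset Y_u$ a real analytic submanifold of dimension $n-1$. Then $\{e^{u+i\theta}\mid\theta\in M\}$ is Zariski dense in $V_f$.
\end{lemma}

\begin{proof}
The torus $\Log^{-1}(u)$ is totally real. Therefore a local parametrization of $M$ extends to a holomorphic immersion of an open subset of $\C^{n-1}$ into $(\C^\times)^n$. Its image lies in the Zariski closure in question, which thus has dimension $n-1$.
\end{proof}

\begin{thm}\label{thm: corners}
Let $f$ be irreducible. Then $R_f$ is differentiable precisely outside $\Sigma_f$, and $\Sigma_f$ is empty or a coset of $L_f^\perp$. If $u\in\Sigma_f$, then $\Delta_f$ has a centre of symmetry $c$, we have $\dim\partial R_f(u)=\dim\Delta_f$ and
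\[
R_f'(u;v)\quad=\quad\pair{c,v}\ +\ \frac1{2\,(2\pi)^{n-1}}\int_{Y_u}|\pair{\nu,v}|\,d\cH^{n-1}
\]
where $\nu$ is a unit normal of the $(n-1)$-dimensional smooth part of $Y_u$.
\end{thm}

\begin{proof}
We begin by showing that for all $u$ and $v$, the width of $\partial R_f(u)$ is given by
\begin{equation}\label{eq: width}
R_f'(u;v)+R_f'(u;-v)\quad=\quad(2\pi)^{1-n}\int_{Y_u}|\pair{\nu,v}|\,d\cH^{n-1}.
\end{equation}
Let $v=e_n$. Since $f$ is irreducible, the nonzero roots of $f(e^{u'+i\theta'},z_n)$ are simple for almost all $\theta'$. By \eqref{eq: Jensen}, the left hand side is the mean number of points of $Y_u$ above $\theta'$. The area formula for the projection $\theta\mapsto\theta'$ identifies this with the right hand side.

The integral in \eqref{eq: width} is the integral over $Y_u$ of the absolute value of the form $\iota_v(d\theta_1\wedge\dotsb\wedge d\theta_n)$. Hence both sides are compatible with monomial changes of coordinates, and \eqref{eq: width} holds for all primitive $v\in\Z^n$. By homogeneity and continuity it holds for all $v$. In particular, $\partial R_f(u)$ is a point if and only if $\cH^{n-1}(Y_u)=0$, which is the first claim.

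Let $u\in\Sigma_f$. The involution $\sigma_u(z)=e^{2u}/\bar z$ fixes $\Log^{-1}(u)$ pointwise. Thus the irreducible Laurent polynomial $f^\ast(z)=\overline{f(\sigma_u(z))}$ vanishes at all zeros of $f$ above $u$. By Lemma \ref{lemma: dense}, $f^\ast=az^{-\beta}f$ for some $a\in\C^\times$ and $\beta\in\Z^n$. Comparing Newton polytopes gives $-\Delta_f=\Delta_f-\beta$, so $c=\beta/2$ is a centre of symmetry. Comparing Ronkin functions shows that $R_f(u+h)-R_f(u-h)-\pair{\beta,h}$ is constant in $h$, and hence zero. Therefore $R_f'(u;v)-R_f'(u;-v)=2\pair{c,v}$. Together with \eqref{eq: width}, this proves the formula for $R_f'(u;v)$.

If also $\tilde u\in\Sigma_f$, then $V_f$ is stable under $\sigma_u\circ\sigma_{\tilde u}$, which is the multiplication by $e^{2(u-\tilde u)}$. The irreducible polynomials $f(e^{2(u-\tilde u)}z)$ and $f$ have the same zeros and the same exponents, so they are proportional. This means that $u-\tilde u\in L_f^\perp$. Conversely, $Y_u$ does not change if we translate $u$ by an element of $L_f^\perp$. Thus $\Sigma_f=u+L_f^\perp$.

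Finally, assume that \eqref{eq: width} is zero for some $v$. Then $v$ is tangent to the $(n-1)$-dimensional smooth part of $Y_u$, so $g=\sum\pair{\alpha,v}a_\alpha z^\alpha$ vanishes at the corresponding points. By Lemma \ref{lemma: dense}, $f$ divides $g$. As the exponents of $g$ lie in $\Delta_f$, the quotient is constant, and thus $v\in L_f^\perp$. Since $\partial R_f(u)\subset\Delta_f$, the two sets have the same dimension.
\end{proof}

For arbitrary $f$, the set $\Sigma_f$ is the union of the sets $\Sigma_{f_i}$ of its irreducible factors. By \ref{R1} and the theorem, it is a finite union of proper affine subspaces, and it is the set of points where $R_f$ is not differentiable.

\begin{ex}
The polynomial $f=1+2x+2y+xy$ is irreducible, and $y=-(1+2x)/(2+x)$ has absolute value $1$ whenever $x$ has. Thus $\Sigma_f=\{0\}$, and $\mu_f$ has an atom at $0$. In contrast, $R_f$ is continuously differentiable on $\R^n$ whenever no irreducible factor of $f$ has a centrally symmetric Newton polytope.
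\end{ex}

\section{The support}
\label{section: support}

\subsection{Irreducible polynomials}

\begin{thm}\label{thm: support}
If $f$ is irreducible and $\dim\Delta_f=n$, then $\supp\mu_f=\cA_f$.
\end{thm}

\begin{proof}
By \ref{R2}, we have $\supp\mu_f\subset\cA_f$. Since $L_f^\perp=0$, Lemma \ref{lemma: no coset} shows that $R_f$ has no flat direction at any point of $\cA_f^\gen$. By Lemma \ref{lemma: extreme}, $\cA_f^\gen\subset\supp\mu_f$. The nonempty Zariski open subset $V_f\setminus Z_f$ is dense in $V_f$ for the Euclidean topology. Therefore $\cA_f^\gen$ is dense in $\cA_f$, and the claim follows.
\end{proof}

\subsection{Reducible polynomials}
For the general case, we have to find points that are generic for several factors at once.

\begin{lemma}\label{lemma: generic part}
Let $f$ be irreducible.
\begin{enumerate}
\item\label{gen1} $\cA_f^\gen$ is stable under translations by $L_f^\perp$.
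\item\label{gen2} $\cA_f^\gen$ contains $\Sigma_f$ and a dense open subset of $\inter\cA_f$.
\item\label{gen3} Let $u\in\cA_f^\gen$, $v\notin L_f^\perp$ and $\epsilon>0$. For all $\tilde u$ sufficiently close to $u$, there is a $t\in(-\epsilon,\epsilon)$ with $\tilde u+tv\in\cA_f^\gen$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v\in L_f^\perp$, the substitution $z\mapsto ze^v$ multiplies $f$ and all $f^\Gamma$ by a nonzero constant. Thus \eqref{gen1}.

By Lemma \ref{lemma: dense}, the zeros above a point of $\Sigma_f$ do not all lie in $Z_f$. The set $\exp(\cA_f\setminus\cA_f^\gen)$ is semialgebraic by the Tarski-Seidenberg theorem. It has no interior points since $\cA_f^\gen$ is dense in $\cA_f$, and therefore it is nowhere dense. Thus \eqref{gen2}.

Choose $z\in V_f\setminus Z_f$ above $u$. By Lemma \ref{lemma: no coset}, $s=0$ is an isolated zero of $f(ze^{sv})$. By Hurwitz's theorem, $f(ze^{\tilde u-u+sv})$ has a zero $s$ that tends to $0$ as $\tilde u\to u$. The corresponding point of $V_f$ tends to $z$, so it eventually avoids the closed set $Z_f$. We obtain \eqref{gen3} with $t=\Re s$.
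\end{proof}

\begin{thm}\label{thm: general support}
Let $f_1,\dotsc,f_m$ be the irreducible factors of $f$, let $J(u)$ be the set of all $i$ with $u\in\inter\cA_{f_i}\cup\Sigma_{f_i}$ and
\[\textstyle
E\quad=\quad\big\{\ u\in\R^n\ \big|\ \sum_{i\in J(u)}L_{f_i}=\R^n\ \big\}.
\]
Then $\supp\mu_f$ is the closure of $E$.
\end{thm}

\begin{proof}
We write $R_i$ and $L_i$ for $R_{f_i}$ and $L_{f_i}$. Up to an affine function with integral gradient, $R_f$ is a linear combination of the $R_i$ with positive integer coefficients.

Let $u\in\R^n$. If $i\notin J(u)$, then $R_i$ is differentiable at $u$, and $u$ is a limit of points outside $\cA_{f_i}$. By \ref{R2}, \ref{R3} and the closedness of the graph of $\partial R_i$, the gradient of $R_i$ at $u$ lies in $\Z^n$. If $i\in J(u)$, then $\partial R_i(u)\subset\Delta_{f_i}\subset\Z^n+L_i$. Hence $\partial R_f(u)\subset\Z^n+\sum_{i\in J(u)}L_i$. This shows that $\partial R_f(\R^n\setminus E)$ is contained in a countable union of proper affine subspaces. Therefore $\supp\mu_f\subset\overline E$.

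Conversely, let $u\in E$. Choose a minimal subset $I\subset J(u)$ with $\sum_{i\in I}L_i=\R^n$. By minimality, there is for every $i\in I$ a vector $v_i\notin L_i^\perp$ that lies in $L_j^\perp$ for all other $j\in I$. Let $I_1$ be the set of all $i\in I$ with $u\in\inter\cA_{f_i}$, and let $I_2=I\setminus I_1$.

By Lemma \ref{lemma: generic part} \eqref{gen2}, there are points $\tilde u$ arbitrarily close to $u$ that lie in $\cA_{f_i}^\gen$ for all $i\in I_1$. For $i\in I_2$, we have $u\in\Sigma_{f_i}\subset\cA_{f_i}^\gen$. So \eqref{gen3} provides numbers $t_i$, which can be made arbitrarily small by choosing $\tilde u$ close to $u$, such that $\tilde u+t_iv_i\in\cA_{f_i}^\gen$. By \eqref{gen1}, the point $\hat u=\tilde u+\sum_{i\in I_2}t_iv_i$ lies in $\cA_{f_i}^\gen$ for all $i\in I$.

A sum of convex functions is affine on a segment only if every summand is. By Lemma \ref{lemma: no coset}, a flat direction of $R_f$ at $\hat u$ would therefore lie in $\bigcap_{i\in I}L_i^\perp=0$. Thus there is none, and $\hat u\in\supp\mu_f$ by Lemma \ref{lemma: extreme}. Since $\hat u$ is arbitrarily close to $u$, we conclude that $u\in\supp\mu_f$.
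\end{proof}

\begin{ex}
For $f=(1+x+y)(1+z)$, both factors are needed to span $\R^3$. The theorem gives $\supp\mu_f=\cA_{1+x+y}\times\{0\}$ where $\cA_{1+x+y}$ denotes the plane amoeba.
\end{ex}

\section{The density}
\label{section: density}

\subsection{The Lebesgue decomposition}
The Monge-Amp\`ere measure of a differentiable convex function can be singular, and a measure of full support can have a density that vanishes on a large set. We exclude both phenomena for Ronkin functions with the help of two results from tame geometry.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} (Comte, Lion and Rolin, \cite{CLR}.) For a semialgebraic family of bounded sets of dimension at most $k$, the $k$-dimensional volume is a polynomial in globally subanalytic functions of the parameters and their logarithms. In particular, it is definable in the structure $\R_{\textup{an},\exp}$.
\item\label{T2} (van den Dries and Miller, \cite{vdDM}.) The structure $\R_{\textup{an},\exp}$ is o-minimal and has analytic cell decomposition. That is, given a definable map on $\R^n$ and finitely many definable subsets, there is a finite partition of $\R^n$ into connected analytic cells, compatible with the subsets, such that the map is analytic on each cell.
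\end{enumerate}
Recall that $\Omega_f$ is the set of points near which $R_f$ is real analytic with positive definite Hessian. By \ref{R2}, it is contained in $\cA_f$.

\begin{thm}\label{thm: density}
For every Borel set $B\subset\R^n\setminus\Sigma_f$, we have
\[
\mu_f(B)\quad=\quad\int_{B\cap\Omega_f}\det\Hess R_f(u)\,du.
\]
If $f$ is irreducible and $\dim\Delta_f=n$, then $\vol(\cA_f\setminus\Omega_f)=0$. In this case, either $\Sigma_f$ is empty, or it is a single point, which is an atom of $\mu_f$.
\end{thm}

\begin{proof}
For $j\geq1$, the condition $k^+(u,\theta')\geq j$ is semialgebraic in $(e^u,e^{i\theta'})$. By \eqref{eq: Jensen}, $\partial_n^+R_f$ is, up to normalization, the sum of the volumes of the finitely many nonempty families defined by these conditions. By \ref{T1} and symmetry in the coordinates, the map $G=(\partial_1^+R_f,\dotsc,\partial_n^+R_f)$ is definable. So are $\cA_f$ and $\Sigma_f$. We choose a cell decomposition for these data as in \ref{T2}.

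Let $X$ be a cell that is disjoint from $\Sigma_f$. Then $\partial R_f(u)=\{G(u)\}$ for $u\in X$. If $\dim X<n$, then $X$ and $G(X)$ are Lebesgue null sets, so neither side of the claimed formula charges $X$. If $\dim X=n$, then $X$ is open and $R_f$ is analytic on $X$. Thus $\mu_f$ has the density $\det\Hess R_f$ on $X$, which vanishes precisely on $X\setminus\Omega_f$. This proves the formula.

Let $f$ be irreducible with $\dim\Delta_f=n$, and let $X\subset\cA_f$ be an open cell. It is disjoint from $\Sigma_f$, and $\mu_f(X)>0$ by Theorem \ref{thm: support}. Hence the analytic function $\det\Hess R_f$ is not identically zero on the connected set $X$, and its zero set is a null set. Thus $\vol(\cA_f\setminus\Omega_f)=0$. The last claim follows from Theorem \ref{thm: corners}.
\end{proof}

\begin{cor}\label{cor: Lambda}
The gradient of $R_f$ is an analytic diffeomorphism from $\Omega_f$ to an open set $\Lambda_f$, which has full measure in $\Delta_f\setminus\partial R_f(\Sigma_f)$. The function $D_f$ is analytic on $\Lambda_f$. For $u\in\Omega_f$ and $r=\nabla R_f(u)$, we have $D_f(r)=R_f(u)-\pair{r,u}$ and $\nabla D_f(r)=-u$.
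\end{cor}

\begin{proof}
A point $u\in\Omega_f$ is the only minimum of $R_f-\pair{r,-}$ for $r=\nabla R_f(u)$. Therefore the local diffeomorphism $\nabla R_f$ is injective on $\Omega_f$, its image avoids $\partial R_f(\Sigma_f)$, and the formulas for $D_f$ hold. By Theorem \ref{thm: density} and \ref{R3}, we have $\vol\Lambda_f=\mu_f(\Omega_f)=\vol\Delta_f-\vol\partial R_f(\Sigma_f)$.
\end{proof}

\subsection{The zeros of the density}
Where $V_f$ meets the torus transversally, we can say exactly when the density vanishes. Let $n\geq2$ and $\gamma=(z_1\partial_1f,\dotsc,z_n\partial_nf)$. The Jacobian of the map $\theta\mapsto f(e^{u+i\theta})$ from $\Theta$ to $\C$ is $|\Re\gamma\wedge\Im\gamma|$. We call $u$ \emph{regular} if this Jacobian has no zero on $Y_u$, which is an open condition. Formulas for the Hessian as an integral over $Y_u$ go back to \cite{Passare-Rullgard} and \cite{Rullgard}.

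\begin{prop}\label{prop: Hessian}
Near a regular point $u$, the function $R_f$ is of class $C^2$, and
\[
\Hess R_f(u)(v,v)\quad=\quad(2\pi)^{1-n}\int_{Y_u}\frac{\big|\sum v_j\gamma_j\big|^2}{|\Re\gamma\wedge\Im\gamma|}\ d\cH^{n-2}.
\]
The Hessian is degenerate if and only if $Y_u$ is stable under a circle subgroup of $\Theta$.
\end{prop}

\begin{proof}
The smooth functions $R_\epsilon(u)=\frac12\int\log\big(|f(e^{u+i\theta})|^2+\epsilon^2\big)\,d\theta$ decrease to $R_f$ as $\epsilon\to0$. Since derivatives in $\theta$ integrate to zero, we can replace the second derivative in the direction $v$ by the Laplacian along the complex line $\C v$. This gives
\[
\Hess R_\epsilon(u)(v,v)\quad=\quad\int_\Theta\frac{2\epsilon^2}{(|f|^2+\epsilon^2)^2}\ \Big|\sum v_j\gamma_j\Big|^2\,d\theta.
\]
The kernel $2\epsilon^2/(|\xi|^2+\epsilon^2)^2$ has mass $2\pi$ on $\C$ and tends to zero uniformly outside every neighbourhood of $\xi=0$. The level sets $\{\theta\mid f(e^{u+i\theta})=\xi\}$ form a smooth family of compact manifolds for $u$ near a regular point and $\xi$ near $0$. By the coarea formula, $\Hess R_\epsilon$ converges locally uniformly to the stated expression. This proves the first claim.

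The integral vanishes if and only if $\sum v_j\gamma_j=0$ on $Y_u$, that is, if the constant vector field $v$ is tangent to the compact manifold $Y_u$. This means that $Y_u$ is stable under the closure of $\R v$ in $\Theta$, which contains a circle subgroup if $v\neq0$.
\end{proof}

The following example shows that the exceptional null set in Theorem \ref{thm: density} can meet the interior of the amoeba in a whole half-line of points with a flat direction.

\begin{ex}
Let $b=1+x+y$ and $f=1-xy+zb$. This polynomial is irreducible, and $\dim\Delta_f=3$. For $|x|=|y|=1$, we have $1-xy=b-xy\bar b$ and thus $|1-xy|\leq2|b|$. Let $u=(0,0,t)$ with $t>\log2$. Then every zero of $f$ above $u$ satisfies $b=1-xy=0$, and it remains a zero if we change $z$. By Proposition \ref{prop: Jessen}, $R_f$ is affine on the half-line of these points $u$.

Let $\omega=e^{2\pi i/3}$. At the zero $(\omega,\bar\omega,e^t)$, we have $\gamma=(e^t\omega-1,\,e^t\bar\omega-1,\,0)$, whose real and imaginary parts are linearly independent. By the implicit function theorem, $u$ is an interior point of $\cA_f$.
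\end{ex}

\part{Decimation}

In this part, we write $P_N=\sum c_{N,w}z^w$, so that $P_N(z_1^N,\dotsc,z_n^N)$ is the $N$-th decimation of $f$. Its Newton polytope is $N^{n-1}\Delta_f$. Rotating the variables does not change the Ronkin function, and therefore
\begin{equation}\label{eq: scaling}
R_{P_N}(Nu)\quad=\quad N^nR_f(u).
\end{equation}

\section{An inequality of Mahler type}
\label{section: Mahler}

Mahler's inequalities (\cite{Mahler}) bound the maximum of $\log|P|$ on a torus by its mean value and an error that is linear in the degree of $P$. They are a main tool in \cite{ALSV}. In the following variant, the error depends on the curvature of the Ronkin function, and the degree does not appear.

\begin{prop}\label{prop: Mahler}
There is a constant $C_n>0$, depending only on $n$, with the following property. Let $P$ be a Laurent polynomial, $x_0\in\R^n$, $k\geq0$ and $\ell$ an affine function such that $R_P(x_0+x)\leq\ell(x)+k|x|^2$ for all $x\in\R^n$. Then
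\[
\log|P(e^{x_0+x+i\theta})|\quad\leq\quad\ell(x)+k|x|^2+C_nk
\]
for all $x\in\R^n$ and $\theta\in\Theta$.
\end{prop}

\begin{proof}
The function $\psi(x+i\theta)=\log|P(e^{x_0+x+i\theta})|-\ell(x)$ is subharmonic on $\C^n$ and periodic in $\theta$. Its mean over $\theta$ is at most $kq(x)$ where $q(x)=|x|^2$. Let $M(x)$ be its maximum over $\theta$. Then $M\leq a(1+q)$ for some $a>0$.

Let $\rho$ be the standard Gaussian measure on $\R^n$ and $T$ the convolution with $\rho$. The measure $\rho\otimes\rho$ on $\C^n$ is rotation invariant. Thus the mean value inequality gives
\[
\psi(x+i\theta)\quad\leq\quad\iint\psi\big(x+\xi+i(\theta+\eta)\big)\,d\rho(\eta)\,d\rho(\xi).
\]
The image of $\rho$ in $\Theta$ has a positive continuous density. So it is the sum of $\delta\,d\theta$ and a positive measure of mass $1-\delta$, for some $\delta\in(0,1)$ that depends only on $n$. Hence the inner integral is at most $\delta kq(x+\xi)+(1-\delta)M(x+\xi)$, and we obtain
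\[
M\quad\leq\quad\delta k\,Tq\ +\ (1-\delta)\,TM.
\]
We iterate this inequality $J$ times and use $T^jq=q+jn$. The result is
\[
M\quad\leq\quad k\sum_{j=1}^J\delta(1-\delta)^{j-1}(q+jn)\ +\ (1-\delta)^J\,a\,(1+q+Jn).
\]
For $J\to\infty$, this becomes $M\leq k(q+n/\delta)$. Thus we can take $C_n=n/\delta$.
\end{proof}

\section{The size of the coefficients}
\label{section: coefficients}

\subsection{Coefficients of the predicted size}

\begin{thm}\label{thm: coefficients}
Let $n\geq2$ and let $K\subset\Lambda_f$ be compact. Then there is a constant $C$ such that for all $N\geq1$ and $r\in K$, there is a $w\in\Z^n$ with $c_{N,w}\neq0$,
\[
|w-N^{n-1}r|\ \leq\ CN^{n-2}\qquad\text{and}\qquad\big|\log|c_{N,w}|-N^nD_f(N^{1-n}w)\big|\ \leq\ CN^{n-2}.
\]
\end{thm}

\begin{proof}
By Corollary \ref{cor: Lambda}, we have $r=\nabla R_f(u)$ where $u$ ranges over a compact subset of $\Omega_f$. There is a constant $\kappa\geq1$, depending only on $f$ and $K$, such that
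\begin{align}
R_f(u+h)-R_f(u)-\pair{r,h}\quad&\leq\quad\kappa\,|h|^2&&\text{for all }h\in\R^n,\label{eq: R}\\
\big|D_f(s)-R_f(u)+\pair{s,u}\big|\quad&\leq\quad\kappa\,|s-r|^2&&\text{for all }s\in\Delta_f.\label{eq: D}
\end{align}
For small $h$ and $s-r$, these are Taylor's formula for $R_f$ at $u$ and for $D_f$ at $r$. In the remaining range they hold since $R_f$ is Lipschitz and $D_f$ is bounded on $\Delta_f$.

Put $k=\kappa N^{n-2}\geq1$ and $w_0=N^{n-1}r$. By \eqref{eq: scaling} and \eqref{eq: R},
\[
R_{P_N}(Nu+x)\quad\leq\quad N^nR_f(u)+\pair{w_0,x}+k|x|^2.
\]
We normalize the coefficients as $b_w=|c_{N,w}|\exp\big(N\pair{w,u}-N^nR_f(u)\big)$. Proposition \ref{prop: Mahler} and Cauchy's inequality on the torus above $Nu+x$ give $\log b_w\leq-\pair{w-w_0,x}+k|x|^2+C_nk$ for all $x$. With $x=(w-w_0)/2k$, this reads
\begin{equation}\label{eq: Gauss}
\log b_w\quad\leq\quad C_nk-\frac{|w-w_0|^2}{4k}.
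\end{equation}
On the other hand, the mean of $\log|P_N|$ on the torus above $Nu$ is $N^nR_f(u)$. By the triangle inequality, $\sum b_w\geq1$.

Let $B\geq8$. If $|w-w_0|>Bk$, then $|w-w_0|^2/4k\geq B^2k/8+|w-w_0|$. By \eqref{eq: Gauss}, the sum of $b_w$ over these $w$ is at most
\[
e^{(C_n-B^2/8)k}\sum_{w\in\Z^n}e^{-|w-w_0|}.
\]
The last sum is bounded in terms of $n$, and $k\geq1$. Thus we can fix $B$, depending only on $n$, such that this expression is at most $1/2$. Consequently, there is a $w$ with $|w-w_0|\leq Bk$ and $b_w\geq\frac12(2Bk+1)^{-n}$. Together with \eqref{eq: Gauss}, this shows that $|\log b_w|\leq C'k$ where $C'$ depends only on $n$.

The point $s=N^{1-n}w$ lies in $\Delta_f$ since $c_{N,w}\neq0$, and $|s-r|\leq B\kappa/N$. By definition, $\log|c_{N,w}|=\log b_w+N^n\big(R_f(u)-\pair{s,u}\big)$. Using \eqref{eq: D}, we conclude that
\[
\big|\log|c_{N,w}|-N^nD_f(s)\big|\quad\leq\quad(C'\kappa+B^2\kappa^3)\,N^{n-2}.\qedhere
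\]
\end{proof}

\begin{cor}\label{cor: proportion}
Let $f$ be an irreducible Laurent polynomial in two variables with $\dim\Delta_f=2$. Then there is a $C>0$ such that for all large $N$, at least $N^2/C$ exponents $w$ satisfy
\[
C^{-1}\,e^{N^2D_f(w/N)}\quad\leq\quad|c_{N,w}|\quad\leq\quad C\,e^{N^2D_f(w/N)}.
\]
\end{cor}

\begin{proof}
The amoeba of a curve is unbounded. By Theorem \ref{thm: support}, $\mu_f$ is not concentrated in one point, so $\Omega_f$ is not empty by Theorem \ref{thm: density}. Apply Theorem \ref{thm: coefficients} to a closed disc $K\subset\Lambda_f$ and to the points of a square grid in $K$ whose mesh is a sufficiently large multiple of $1/N$. The resulting exponents are pairwise distinct.
\end{proof}

\begin{cor}\label{cor: no hull}
Assume that $\dim\Delta_f=n\geq2$ and $\Sigma_f=\emptyset$. Then for every $r\in\Delta_f$, there are $w_N\in\Z^n$ with $N^{1-n}w_N\to r$ and $N^{-n}\log|c_{N,w_N}|\to D_f(r)$.
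\end{cor}

\begin{proof}
For $r\in\Lambda_f$, this follows from Theorem \ref{thm: coefficients}. By Corollary \ref{cor: Lambda}, $\Lambda_f$ is dense in $\Delta_f$. Since $D_f$ is continuous, a diagonal argument yields the claim for all $r$.
\end{proof}

\subsection{A coefficient of the wrong size}
In \cite[Ex.\ 2.3]{ALSV}, very small coefficients are produced by choosing complex roots whose argument is extremely well approximated by rational multiples of $\pi$. The following construction works over the integers.

\begin{thm}\label{thm: counterexample}
Let $\lambda=1+\sqrt2$, $\lambda'=1-\sqrt2$ and $f=\prod(z-\zeta\lambda)(z-\zeta\lambda')$ where $\zeta$ ranges over the primitive $15$-th roots of unity. Then $f\in\Z[z]$ is irreducible over $\Q$ and $D_f(14)=2\log\lambda$, while $|c_{N,14}|=1$ for all $N$ prime to $15$.
\end{thm}

\begin{proof}
The prime $2$ is unramified in $\Q(\zeta)$, so $\sqrt2\notin\Q(\zeta)$. Therefore the $16$ distinct algebraic integers $\zeta\lambda$ and $\zeta\lambda'$ form a single Galois orbit, and $f$ is their minimal polynomial.

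By Jensen's formula, $R_f(u)=8\max\{u,\log\lambda\}+8\max\{u,-\log\lambda\}$. The minimum of $R_f(u)-14u$ is attained at $u=\log\lambda$ and equals $2\log\lambda$.

If $N$ is prime to $15$, then $\zeta\mapsto\zeta^N$ permutes the primitive $15$-th roots of unity. Hence $P_N=\pm\Phi(z,\lambda^N)\,\Phi(z,\lambda'^N)$ where
\[
\Phi(z,t)\quad=\quad z^8-tz^7+t^3z^5-t^4z^4+t^5z^3-t^7z+t^8
\]
is the homogeneous $15$-th cyclotomic polynomial. It has no term in $z^6$. Therefore the coefficient of $z^{14}$ in $P_N$ is $\pm(\lambda\lambda')^N=\pm1$.
\end{proof}

\subsection{What is new?}
The convergence of the concave hulls in \cite{ALSV} is compatible with large regions of $\Delta_f$ in which every coefficient is exponentially smaller than predicted. Corollary \ref{cor: no hull} rules this out for $n\geq2$ as soon as $R_f$ is differentiable, and Theorem \ref{thm: corners} tells us when this is the case.

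Since $P_N$ has $O(N^2)$ coefficients for $n=2$, Corollary \ref{cor: proportion} determines a positive proportion of them up to a bounded factor. The more precise asymptotics for dimers on tori in \cite{Kenyon-Sun-Wilson} concern models with positive weights. Our argument applies to arbitrary complex coefficients.

\end{document}
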